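# The 5-connected excluded minors for the class of quasi-graphic matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen proved that $U_{3,7}$ and $U_{4,7}$ are the only 9-connected excluded minors for the class of quasi-graphic matroids. We prove that they are the only 5-connected excluded minors. This is best possible: we construct another excluded minor that is 4-connected.

## 1. Introduction

Following Geelen, Gerards and Whittle [5], a graph $H$ is a *framework* for a matroid $N$ if:

1. $E(H)=E(N)$;
2. $r(E(H'))\le |V(H')|$ for each component $H'$ of $H$;
3. $\operatorname{cl}(E(H-v))\subseteq E(H-v)\cup \operatorname{loops}_H(v)$ for each vertex $v$;
4. every circuit of $N$ induces a subgraph with at most two components.

A matroid is *quasi-graphic* if it has a framework. This class is minor-closed, and Chen and Geelen [3] conjectured that it has finitely many excluded minors. Funk and Mayhew [4] proved that there are finitely many of each rank. The best previous result on their connectivity is due to Chen [2]: the only 9-connected excluded minors are $U_{3,7}$ and $U_{4,7}$. We determine the exact threshold.

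**Theorem 1.** *The only 5-connected excluded minors for the class of quasi-graphic matroids are $U_{3,7}$ and $U_{4,7}$.*

**Theorem 2.** *The class of quasi-graphic matroids has a 4-connected excluded minor with eight elements.*

Connectivity is Tutte connectivity. Besides standard facts from [8], Menger's theorem and Whitney's uniqueness theorem for 3-connected graphs, we use three results.

**(A)** [5, Theorem 1.6] A 3-connected matroid $N$ is quasi-graphic if and only if some connected graph with at least $r(N)$ vertices satisfies conditions 1 and 3.

**(B)** [2, Theorems 3.1 and 3.2] $U_{3,7}$ and $U_{4,7}$ are excluded minors.

**(C)** (Mader [6]) In a $k$-connected simple graph, every cycle whose vertices all have degree greater than $k$ contains an edge whose deletion preserves $k$-connectivity.

As in [2], we recognise vertex stars by their 3-connected non-graphic complements. Our main step is to split a vertex in a framework for a contraction $M/f$, which requires recognising only one star. To find that star, we show that graphic restrictions of an excluded minor must have many vertices of small degree. The graph lemmas used for this are in the spirit of Mader's work on local connectivity [7].

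Write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. A set is *graphic* if the restriction to it is graphic. It is *rigid* if that restriction is 3-connected, non-graphic and of rank at least three.

## 2. Models

We use a normalised form of frameworks. Its basic properties are versions of facts in [1, 5].

A *model* $G$ of a matroid $N$ of rank at least two consists of a set $V$ of $r(N)$ vertices and a *star* $D_v\subseteq E(N)$ for each $v\in V$, such that:

- each $E(N)-D_v$ is a flat;
- each element lies in at most two stars;
- the elements lying in two stars form a connected graph on $V$.

The *ends* of an element are the vertices whose stars contain it. An element with two ends is a *link*, one with one end is a *half-edge*, and one with no ends is *loose*.

Subgraphs consist of vertices, links and half-edges. The degree of a vertex counts each incident element once. Adjacency, cycles, forests and connectivity refer to links only. Two links with the same ends form a *digon*, and a link in no digon is *simple*. The cut $\delta(W)$ consists of the links with exactly one end in $W$. For $X\subseteq E(N)$, let $V(X)$ be its set of ends, and let $G[X]$ be the subgraph formed by its non-loose elements. For $W\subseteq V$, let $G[W]$ be the induced subgraph.

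**Lemma 2.1.** *A 3-connected matroid of rank at least two is quasi-graphic if and only if it has a model.*

*Proof.* Take a graph $H$ as in (A). Identifying two vertices preserves condition 3, so assume $|V(H)|=r(N)$. Put $D_v=E(N)-\operatorname{cl}(E(H-v))$. Conversely, given a model, make each half-edge a loop at its end and each loose element a loop anywhere, and apply (A). ∎

**Lemma 2.2.** *Let $C_1,C_2$ be complements of flats of $N$ with $C_1\cap C_2=\{f\}$. Then $P=E(N)-(C_1\cup C_2)$ is a flat of $N/f$. If $C_1\triangle C_2$ is a star in a model of $N/f$, then $N$ has a model.*

*Proof.* For $h\in C_1\triangle C_2$, a circuit in $P\cup\{f,h\}$ containing $h$ would meet $C_1$ or $C_2$ in exactly one element, which is impossible. For the second assertion, replace the star $C_1\triangle C_2$ by the two stars $C_1,C_2$. ∎

For the rest of this section, $G$ is a model of a matroid $N$ whose circuits have at least four elements.

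**(F1)** An element with an end outside $V(X)$ is not spanned by $X$. Hence forests are independent, and circuits have no vertices of degree one.

**(F2)** For nonempty $W\subseteq V$, the elements with no end outside $W$ have rank at most $|W|$. Indeed, we can add $|V-W|$ links, each reaching a new vertex and so increasing the rank. In particular, at most one element is loose.

Let $\rho(X)$ be the largest size of a forest in $X$. Call $X$ *balanced* if $r(X)=\rho(X)$.

**(F3)** A balanced set $X$ consists of links, and $N|X=M(G[X])$. This follows by applying (F1) to fundamental circuits of maximal forests. If $X$ is unbalanced and $G[X]$ is connected and nonempty, then $r(X)=|V(X)|$. In that case $X$ spans every element with no end outside $V(X)$, and $G$ restricts to a model of $N|X$.

**(F4)** Let $X$ be the element set of a connected subgraph, and let $V(X)\cap V(Y)=\emptyset$. Then $\sqcap(X,Y)\le1$, and $\sqcap(X,Y)=0$ if $X$ is balanced or contains a half-edge. If $Y'\subseteq Y$ is unbalanced and both $G[Y']$ and $G[Y]$ are connected and nonempty, then $\sqcap(X,Y')=\sqcap(X,Y)$.

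For the first assertion of (F4), add a spanning tree of $G[X]$ to $Y$ one link at a time, starting with a half-edge if there is one. For the second, extend $Y'$ by links reaching new vertices until it spans $Y$. In both cases use (F1).

**Lemma 2.3.** *If $F$ is rigid, then $G[F]$ is 2-connected and has $r(F)$ vertices.*

*Proof.* Each nonempty $D_v\cap F$ contains a cocircuit of $N|F$, so $G[F]$ has minimum degree at least three. By (F4) and (F2), a disconnection or cut vertex would contradict 3-connectivity. Now apply (F3). ∎

**Lemma 2.4.** *Let $C$ be a cocircuit, let $H=E(N)-C$, and suppose that $N|H$ is connected. Then one of the following holds.*

1. *$C$ is a star.*
2. *$H$ is balanced, and $G[H]$ is connected and spanning.*
3. *$G[H]$ is spanning and has exactly two components. Their element sets $X_1,X_2$ are unbalanced, $\sqcap(X_1,X_2)=1$, and $C$ is the cut between them. Moreover, $G$ has no half-edges.*

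*Proof.* If $H$ misses a vertex $v$, then $C=D_v$. So assume that $G[H]$ is spanning. If it is connected, outcome 2 follows from (F3).

Otherwise let its components have element sets $X_1,\dots,X_c$. By (F4), each is unbalanced and has no half-edge. Choose a link $h$ joining two components, say the first two. Then
$$r(N)=r(H\cup h)\le r(X_1\cup X_2\cup h)+\sum_{i\ge3}r(X_i)\le |V|.$$
If $c\ge3$, equality makes $X_3$ a separator of $N|H$. Thus $c=2$, and (F3) and (F4) give outcome 3. ∎

**Lemma 2.5.** *Let $H$ be unbalanced, with $G[H]$ 2-connected on $n\ge3$ vertices. Let $(X,Y)$ partition $H$, with $\lambda=\sqcap(X,Y)\le1$ and $|X|,|Y|\ge\lambda+1$. Put $\beta=\rho(X)+\rho(Y)-n+1$, and let $q$ be the number of non-links in $H$. Up to exchanging $X$ and $Y$, one of the following holds.*

**(a)** *Both $X$ and $Y$ are graphic, their sets of links are balanced, and $\beta+q=\lambda+1$.*

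**(b)** *$\lambda=1$, $X$ is balanced, and the components of $G[X]$ and $G[Y]$ alternate around a ring. Each component shares exactly two vertices, its* terminals, *with the other side.*

*In particular, if $H$ is non-graphic, then $N|H$ is connected.*

*Proof.* Suppose $Y$ has no links, so $\beta=0$. If $X$ were unbalanced, then $r(Y)=\lambda$, contrary to simplicity. Thus $X$ is balanced and $|Y|=r(Y)=\lambda+1$, giving (a).

Now suppose both sides have links. Then $\beta\ge1$ by 2-connectivity, and
$$\lambda=\beta-1+(r(X)-\rho(X))+(r(Y)-\rho(Y)).$$
If both sides are balanced, (a) holds. Otherwise we may assume that $X$ is balanced, $r(Y)=\rho(Y)+1$ and $\beta=\lambda=1$.

If a half-edge $h\in Y$ meets no link of $Y$, then $h$ is a coloop of $N|Y$ and $Y-h$ is balanced, giving (a). Otherwise form a bipartite multigraph on the components of the two sides, with an edge for each shared vertex. It is connected, has cycle rank $\beta=1$, and has minimum degree at least two by 2-connectivity. It is therefore a cycle, giving (b). ∎

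## 3. Deficiency

For a graph, or a subgraph of a model, define
$$\operatorname{def}_k(R)=\sum_{v\in V(R)}\max\{0,k-d_R(v)\}.$$
We write $\operatorname{def}$ for $\operatorname{def}_5$ and call it the *deficiency*.

Deleting a link raises $\operatorname{def}_k$ by at most two, and deleting a half-edge raises it by at most one. Deleting a vertex of degree $d\le k$ raises it by at most $2d-k$. If $R$ is the edge-disjoint union of $R_1,R_2$, sharing $s$ vertices, then
$$\operatorname{def}_k(R_1)+\operatorname{def}_k(R_2)\le \operatorname{def}_k(R)+ks. \tag{1}$$

In Lemma 2.5(a), let $X_0$ be the set of links of $X$ and put
$$w_k(X)=(k-1)|X-X_0|+\sum_Q(\operatorname{def}_k(Q)-k),$$
summing over components $Q$ of $G[X_0]$. Define $w_k(Y)$ likewise. A tree with $j$ links contributes at least $(k-2)j$. For the two link graphs, the number of shared vertices minus the total number of components is $\beta-1$. So (1) gives
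$$w_k(X)+w_k(Y)\le \operatorname{def}_k(G[H])+k\lambda. \tag{2}$$

For the rest of this section, $\Gamma$ is an ordinary $n$-vertex graph of girth at least five. Counting paths of length at most two shows that it has at most $m(n)=\lfloor \frac n2\sqrt{n-1}\rfloor$ edges.

| $n$ | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
|---|---|---|---|---|---|---|---|---|---|---|
| $m(n)$ | 3 | 5 | 6 | 8 | 10 | 12 | 15 | 17 | 19 | 22 |

Also, every vertex $u$ satisfies
$$n\ge1+\sum_{x\sim u}d(x). \tag{3}$$

**Lemma 3.1.** *Suppose at most two vertices of $\Gamma$ are designated terminals, and all other vertices have degree at least three. If there is a non-terminal, then there are at least six.*

*Proof.* There are two adjacent non-terminals. They have four further neighbours, so there is a path of three non-terminals. This path has five further neighbours, so $n\ge8$. ∎

An edge $uv$ is *$k$-linked* if $\Gamma-uv$ has $k-1$ internally disjoint $u$–$v$ paths. Suppose $d(u),d(v)\ge k$ and $uv$ is not $k$-linked. By Menger's theorem, $\Gamma-uv$ is an edge-disjoint union of graphs $\Gamma_1,\Gamma_2$ sharing at most $k-2$ vertices. Each has fewer than $n$ vertices and has a vertex of degree at least $k-1$. By (1),
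$$\operatorname{def}_k(\Gamma_1)+\operatorname{def}_k(\Gamma_2)\le\operatorname{def}_k(\Gamma)+k(k-2)+2. \tag{4}$$

**Lemma 3.2.** *If $n\ge4$ and $\Gamma$ has no 4-linked edge, then $\operatorname{def}_4(\Gamma)\ge10$. If equality holds, then $|E(\Gamma)|\le2n-5$.*

*Proof.* Since $\operatorname{def}_4(\Gamma)\ge4n-2|E(\Gamma)|$, it suffices to show that $\operatorname{def}_4(\Gamma)\le10$ implies $|E(\Gamma)|\le2n-5$. We use induction, with the table covering $n\le12$.

If two vertices of degree at least four are adjacent, (4) and induction give $\operatorname{def}_4(\Gamma_i)=10$ for both $i$. Hence $|E(\Gamma)|\le2(n+2)-10+1$, as required.

Otherwise these vertices are independent, and any four of them have at least $4+3+2+1=10$ neighbours. Since $n\ge13$, there are exactly ten vertices of degree less than four, all of degree three. If some vertex had degree at least five, (3) would give $n\ge16$. That vertex and three others of degree at least four would then have eleven neighbours, which is impossible. Thus $2|E(\Gamma)|=4n-10$. ∎

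**Lemma 3.3.** *If $n\ge5$, $\Gamma$ has no 5-linked edge, and $\Gamma$ is not a 5-cycle, then $\operatorname{def}(\Gamma)\ge17$.*

*Proof.* Take a smallest counterexample. The table gives $n\ge13$. Deleting a vertex of degree at most two lowers the deficiency, so the minimum degree is at least three.

Call vertices of degree at least five *high* and the others *low*. By (4), the high vertices are independent. Let there be $h$ high vertices and $\ell$ low vertices, of which $c$ have degree three. Then $\ell+c\le16$.

If $h=0$, there is a vertex of degree four, and (3) gives $\ell\ge17-c$, a contradiction. Applying (3) at a high vertex now gives $\ell+h\ge21-c$, so $h\ge5$.

If $h=5$, equality holds throughout. Every high vertex then has degree five and is adjacent to every vertex of degree three. Thus $c=0$ and $\ell=16$, making the degree sum odd.

If $h\ge7$, choose seven high vertices, and let $a_x$ count those adjacent to the low vertex $x$. Then $\sum a_x\ge35$ and $\sum a_x(a_x-1)\le42$. This gives the contradiction
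$$0\le\sum(a_x-2)(a_x-3)\le42-140+96<0.$$

So $h=6$. Defining $a_x$ using these six vertices, we have $\sum a_x\ge30$ and
$$\sum(a_x-2)^2\le30-90+4\ell\le4.$$
Thus $\ell\in\{15,16\}$. If $\ell=16$, then $c=0$. If $\ell=15$, then all $a_x=2$ and $c\le1$, and degree parity in the subgraph of low vertices again gives $c=0$.

Call a low vertex *regular* if $a_x=2$. The high neighbourhoods of any three consecutive regular vertices partition the six high vertices. So the ends of a path of four regular vertices would have two common neighbours. The regular vertices therefore induce paths with at most three vertices, each sending two edges to irregular low vertices.

An irregular vertex with $a_x=0,1,3,4$ has at most $3,2,1,0$ regular neighbours, respectively. If some $a_x\in\{0,4\}$, it is the only irregular vertex. Otherwise there are at most four irregular vertices, and at most three have $a_x=1$. So at most seven edges join regular to irregular vertices. There are at most three paths, giving $\ell\le9+4$, a contradiction. ∎

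## 4. Models of a counterexample

Throughout Sections 4–8, let $M$ be a counterexample to Theorem 1, with ground set $E$ and rank $r$.

If $|E|\le7$, then $M$ has no separation of any order. By [8, Corollary 8.6.3], it is a minor of $U_{3,7}$ or $U_{4,7}$, contrary to (B). Thus $|E|\ge8$, and all circuits and cocircuits have at least five elements. If $r=4$, then $M$ is uniform and has a proper $U_{4,7}$-minor. Hence $r\ge5$.

All single-element deletions and contractions of $M$ are 4-connected. By Lemma 2.1 they have models, while $M$ has none. The stars in a model of $M/e$ are complements of flats of $M$, so each has at least five elements. Therefore
$$|E|-1\ge\tfrac52(r-1). \tag{5}$$

A *deletion model* is a model $G$ of some $M\backslash e$. For such a model put
$$T=\{v:e\notin\operatorname{cl}(E-e-D_v)\}.$$
Let $C_v=D_v\cup e$ for $v\in T$, and $C_v=D_v$ otherwise. Each $E-C_v$ is a flat of $M$.

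**(G1)** We have $|T|\ge3$, since otherwise the sets $C_v$ form a model of $M$. All degrees are at least four, and every vertex of degree four lies in $T$.

**(G2)** For $1\le|W|\le3$, at most $|W|$ elements have no end outside $W$, by (F2). Consequently, distinct digons are vertex-disjoint, and a vertex of degree $d$ in a subgraph has at least $d-1$ neighbours there. Subgraphs with $1,2,3,4$ vertices have deficiency at least $4,6,9,8$, respectively.

**(G3)** $G$ is 3-connected, and $G-g$ is 3-connected for some element $g$.

To prove (G3), suppose at most two vertices separate $G$, and let $X$ consist of the elements meeting one remaining component. By (F2), $\sqcap(X,E-X)\le3$. Both sides have at least four elements, a contradiction. For $g$, take a non-link or a link in a digon if there is one. Otherwise use (C).

**Lemma 4.1.** $r\ge6$.

*Proof.* Suppose $r=5$. Apply (G2) to all ten vertex triples of a deletion model. Each element is counted at least three times, with equality only for links. With (5), this shows that the model consists of ten links and is 4-regular. A digon would leave four links on the other three vertices. So every deletion model is $K_5$.

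A model of $M/e$ is now a 5-regular graph on four vertices, with multiplicities at most two. It has a simple link $f=xy$. The sets $D_x-f$ and $D_y-f$ are disjoint four-element complements of flats of $M\backslash f$.

In the $K_5$ model of $M\backslash f$, a six-element flat cannot form a connected spanning subgraph: it would be balanced, whereas $m(5)=5$. So it forms a $K_4$. Our two sets are therefore disjoint stars of $K_5$, which is impossible. ∎

**Lemma 4.2.** *Let $M(\Gamma)$ be a restriction of $M$. Then $\Gamma$ has no 5-linked edge. If $e$ is 4-linked in $\Gamma$, then every model of $M\backslash e$ has $|T|\le4$.*

*Proof.* Let $P_1,\dots,P_j$ be internally disjoint paths in $\Gamma-e$ joining the ends of $e$. Consider their edge sets in a model of $M\backslash e$, and put $t=|T|$.

The circuit $P_i\cup e$ meets no $C_v$ in exactly one element. Hence $T\subseteq V(P_i)$, and each vertex of $V(P_i)-T$ has degree at least two in $G[P_i]$. Thus $|V(P_i)|\le|P_i|+\lfloor t/2\rfloor$. By (F2),
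$$\sum_i|P_i|-(j-1)=r\Big(\bigcup_iP_i\Big)\le\sum_i|P_i|+j\lfloor t/2\rfloor-(j-1)t.$$
So $(j-1)(t-1)\le j\lfloor t/2\rfloor$. For $j=3$ this gives $t\le4$. For $j=4$ it gives $t\le2$, contrary to (G1). ∎

In particular, Lemma 3.3 applies to graphs representing restrictions of $M$, including balanced subgraphs of deletion models.

## 5. Comparing two deletion models

**Lemma 5.1.** *Some deletion model has at most four vertices of degree four.*

*Proof.* By Lemma 4.2 and (G1), we may assume that no graph representing a restriction of $M$ has a 4-linked edge. Thus Lemma 3.2 applies to balanced subgraphs.

Let $G$ be a model of $M\backslash e$, choose $g$ as in (G3), and let $G'$ be a model of $M\backslash g$. For a vertex $t$ of degree four in $G$, put
$$C=C_t-g,\qquad H=E-g-C,\qquad R=G[H]=G-g-t.$$
Then $R$ is 2-connected and $\operatorname{def}_4(R)\le6$. By Lemma 3.2, $H$ is unbalanced, so $C$ is a cocircuit of $M\backslash g$. By (5) and Lemma 4.1,
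$$|H|\ge|E|-6>2r-5\ge7.$$

We claim that $M|H$ is connected and that each of its 2-separations has an independent side. Apply Lemma 2.5 to a separation $(X,Y)$.

In case (a), Lemma 3.2 gives $w_4(X)\ge\min\{2|X|,6\}$, and likewise for $Y$. By (2), $\lambda=1$ and one side has only two elements.

In case (b), suppose $X$ is dependent, and let $Q$ be a component of $G[X]$ containing a cycle. Successively delete its terminals of degree at most one. Each terminal, deleted or retained, accounts for at most two units of $\operatorname{def}_4$ in the resulting graph. By Lemma 3.2, the non-terminals contribute at least six to $\operatorname{def}_4(R)$. Hence all four elements at $t$ are links to non-terminals of $Q$. Since $G-g$ is 3-connected, $V(Q)=V(R)$. Then $|V(Y)|=2$, so $Y$ is independent by (G2). This proves the claim.

Now apply Lemma 2.4 to $C$ in $G'$. In outcome 2, the balanced graph $G'[H]$ has $r$ vertices, more than $2r-5$ edges and $\operatorname{def}_4\le10$, contrary to Lemma 3.2. In outcome 3, one $X_i$ is independent by the claim. Counting degrees in $G'$ gives $4|V(X_i)|\le2|V(X_i)|+5$, so $X_i$ is a digon.

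Since $e\in C$, the set $C$ is thus the star of an end of $e$ in $G'$, or the cut around a digon containing such an end. There are at most four such sets. By (G2), distinct vertices $t$ give distinct sets $C$. ∎

**Lemma 5.2.** *In a deletion model, a subgraph with at least six vertices and deficiency at most four has at least thirteen vertices.*

*Proof.* Let $G$ be a model of $M\backslash e$, and choose $g$ as in (G3). We first prove that one of the following holds:

- **(i)** $E(G-g-v)$ is graphic for two different vertices $v$;
- **(ii)** the links of $G-g-v$ form a balanced set for some $v$.

Suppose neither holds. Choose $v_0$ so that $H_v=E-\{e,g\}-D_v$ is non-graphic for all $v\ne v_0$. By Lemma 2.5, each such $H_v$ is a hyperplane of $M\backslash\{e,g\}$ with connected restriction. Let $G'$ be a model of $M\backslash g$. In the model $G'-e$, each $D_v-g$ with $v\ne v_0$ has outcome 1 or 3 of Lemma 2.4.

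Suppose outcome 3 occurs at $v$. Then $G'-e$ has no half-edges, so all $r-1$ of these sets are cuts. Form an ordinary graph $\widehat G$ from $G-g$ by attaching every missing end to $v_0$. The same sets form a basis of its binary cut space. Hence $\widehat G$ and $G'-e$ have the same cycle matroid, with a loose element treated as a loop. But deleting $D_v-g$ leaves just one block containing links in $\widehat G$, and at least two in $G'-e$. This is a contradiction.

So these sets are $r-1$ distinct stars of $G'-e$. The complement of the star corresponding to $v$ spans $g$ unless $v$ is an end of $g$ in $G$. The remaining star avoids all links of $G-g-v_0$. These links are unbalanced, so they span $g$ unless $v_0$ is an end of $g$. Thus the set $T$ for $G'$ has size at most two, contrary to (G1). This proves that (i) or (ii) holds.

Now let $R$ have $n$ vertices, where $6\le n\le12$, and let $\operatorname{def}(R)\le4$. Statement (i) or (ii) also holds with $R$ in place of $G$.

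In case (i), two vertices of $R$ have degree at least $|E(R)|-1-m(n)$. Hence
$$2|E(R)|\ge5(n-2)-4+2(|E(R)|-1-m(n)).$$
This gives $5n-2m(n)\le16$, contrary to the table.

In case (ii), delete $v$ and all half-edges. By (G2), each remaining vertex loses at most one from its degree, except that one vertex may lose two. After also deleting $g$, we have a balanced graph on $n-1$ vertices with degree sum at least $4(n-1)-7$. This again contradicts the table. ∎

## 6. Subgraphs of small deficiency

All subgraphs in this section belong to a deletion model. Call a subgraph *robust* if it is 2-connected, has minimum degree at least three, and has no two-link cut with at least two vertices on each side.

**Lemma 6.1.** *Suppose $R$ has $n\ge5$ vertices, has deficiency at most $11$, and is not robust. Then it has a subgraph $R'$ with $3\le|V(R')|<n$ such that either*

- *$\operatorname{def}(R')\le7$, or*
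- *$|V(R')|=n-i$ and $\operatorname{def}(R')\le\operatorname{def}(R)-i$ for some $i\in\{1,2\}$.*

*Proof.* If a vertex has degree at most two, delete it. So assume that the minimum degree is at least three.

Suppose a set $S$ of at most one vertex separates $R$. By (G2), each component of $R-S$ has at least three vertices. One of them, with vertex set $B$, contributes at most five to the deficiency. Take $R[B\cup S]$, and delete the vertex of $S$ if its degree there is at most two. The result has deficiency at most seven.

Finally, suppose there is a two-link cut with at least two vertices on each side. If one side has exactly two vertices, both have degree three, and deleting them lowers the deficiency by at least two. Otherwise one side induces a subgraph with at least three vertices and deficiency at most $5+2$. ∎

**Lemma 6.2.** *If $R$ is robust, has $n\ge5$ vertices, and has deficiency at most $11$, then $M|E(R)$ is 3-connected of rank $n$.*

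*Proof.* By Lemma 3.3, $E(R)$ is unbalanced, so has rank $n$. Also $|E(R)|\ge8$. Suppose there is a separation $(X,Y)$ as in Lemma 2.5.

In case (a), Lemma 3.3 gives $w_5(X)\ge\min\{3|X|,12\}$, unless $X$ is a 5-cycle, in which case $w_5(X)=10$. The same holds for $Y$. If the smaller side has one element, then $\lambda=0$ and the total weight is at least $15$. Otherwise the total weight is at least $18$. Both contradict (2).

In case (b), robustness shows that some component of $G[X]$ is not a single link. By Lemma 3.1, it has at least six non-terminals. Successively delete its terminals of degree at most two. The resulting balanced graph has deficiency at most $11+2+2$, contrary to Lemma 3.3. ∎

**Lemma 6.3.** *If $R$ has at least five vertices and $E(R)$ is graphic, then $\operatorname{def}(R)\ge12$.*

*Proof.* Take a counterexample with the least number $n$ of vertices. Since $|E(R)|\le m(n+1)$, the table gives $n\ge13$. By Lemma 6.1 and (G2), $R$ is robust. By Lemma 6.2, $R$ is a model of $M|E(R)=M(\Gamma)$, where $\Gamma$ is 3-connected and has $n+1$ vertices.

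If $W$ is the smaller side of a cut of $R$ with $c$ links, then minimality gives
$$\operatorname{def}(R[W])\le11+2c-12.$$
Using (G2) and minimality again, we obtain:

**(∗)** Every cut with nonempty sides has at least three links. If it has at most four links and its smaller side has at least two vertices, then it has exactly four links and that side has exactly two vertices.

For $u\in V(\Gamma)$, let $\Sigma_u$ be its star in $\Gamma$. Since $\operatorname{def}(\Gamma)\ge17$, the vertices of degree at most four whose stars are not stars of $R$ contribute at least six to $\operatorname{def}(\Gamma)$. Each of their stars has outcome 2 or 3 of Lemma 2.4 in $R$.

By (∗), outcome 3 requires $|\Sigma_u|=4$ and a digon on one side. It occurs at most once: a second digon would lie on the other side, and (F4) would make the union of the two digons dependent. Thus the vertices with outcome 2 contribute at least five. Call these vertices *balancing*.

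*No balancing vertex has degree three.* Suppose $u$ does, and put $R'=R-\Sigma_u$. This graph is balanced and has deficiency at most $11+6$. Lemma 3.3 forces $\operatorname{def}(R')=17$. So every end in $R$ of an element of $\Sigma_u$ has degree at most four in $R'$.

The graph $R'$ has minimum degree at least three, since deleting a vertex of smaller degree would contradict Lemma 3.3. It is 3-connected, since otherwise Lemmas 3.1 and 3.3 and (1) give $34\le17+10$. By Whitney's theorem, we may identify $R'$ with $\Gamma-u$.

Let $a$ be a neighbour of $u$ in $\Gamma$. A cycle of $\Gamma$ through $ua$ contains exactly one edge of $R'$ at $a$. By (F1), $a$ is therefore an end in $R$ of an element of $\Sigma_u$. So all three neighbours of $u$ have degree at most four in $R'$, and
$$\operatorname{def}(\Gamma)=17-3+2=16,$$
a contradiction.

There are consequently five balancing vertices $u_1,\dots,u_5$ of degree four. Write $\Sigma_i=\Sigma_{u_i}$. For $i\ne j$, the spanning subgraph $R-(\Sigma_i\cup\Sigma_j)$ is balanced of rank $n-2$. It has two components, with total deficiency at most $27$. The larger has deficiency at least $17$. So the smaller has a vertex set $W_{ij}$ consisting of one vertex or two adjacent vertices.

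An element of $\Sigma_i-\Sigma_j$ lies in the balanced graph $R-\Sigma_j$ and is not spanned by $E(R)-\Sigma_i$. It must therefore join the two components. Hence
$$\Sigma_i\triangle\Sigma_j\subseteq\delta(W_{ij})\subseteq\Sigma_i\cup\Sigma_j.$$
For distinct $i,j,k$, the cut $\delta(W_{ij}\triangle W_{jk}\triangle W_{ik})$ thus contains only edges of $\Gamma$ between $u_i,u_j,u_k$. There are at most two of these. By (∗), $W_{ij}\triangle W_{jk}=W_{ik}$.

The five sets $\emptyset,W_{12},\dots,W_{15}$ therefore have the $W_{ij}$ as their pairwise symmetric differences. Three have sizes of the same parity, and these can be written as $Z\triangle\{p_1\}$, $Z\triangle\{p_2\}$, $Z\triangle\{p_3\}$. Each remaining set is $Z\triangle Q$, where $Q$ is empty, a singleton, or $\{p_1,p_2,p_3\}$. The last choice is incompatible with either of the others, so some $Q$ is a new singleton $\{p_4\}$.

Thus $p_1,\dots,p_4$ are pairwise adjacent. This gives a graphic set of six elements and rank at most four, contradicting $m(5)=5$. ∎

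Call a subgraph $R$ with $n\ge3$ vertices *dense* if $\operatorname{def}(R)\le7$ or $\operatorname{def}(R)\le\min\{n,9\}$.

**Lemma 6.4.** *Every dense subgraph contains a rigid set $F$ and a further element $e'\in\operatorname{cl}(F)$.*

*Proof.* Pass to a dense subgraph $R$ with the least number $n$ of vertices. By (G2), $n\ge5$, and by Lemma 6.1, $R$ is robust. By Lemmas 6.2 and 6.3, it suffices to find an element $e'$ such that $R-e'$ is robust.

Call a vertex *light* if it has degree three, or if it has degree four and is joined by a digon to a vertex of degree three. Call the other vertices *heavy*, and let there be $h$ of them. Let $s$ be the deficiency contributed by light vertices, and let $b$ count the links between light and heavy vertices.

Group each light vertex of degree four with its digon partner, leaving the other light vertices as singletons. A pair contributes three to $s$, a singleton contributes two, and each group has at most three outgoing links. Thus
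$$s\ge\tfrac32(n-h),\qquad 3s-b\ge3(n-h).$$
The first inequality and density give $h\ge1$.

Suppose the heavy vertices induce at most $h-1$ elements. Then
$$\operatorname{def}(R)\ge s+3h+2-b.$$
Adding $2\operatorname{def}(R)\ge2s$ gives $3\operatorname{def}(R)\ge3n+2$. By density, $\operatorname{def}(R)\le7$. There is now no light pair, since deleting one would leave a smaller dense subgraph. So $n-h\le3$ and $7\ge3h+2-(n-h)$. Hence $h=2$ and $n=5$, and some vertex $x$ has degree at least five.

By (G2), $x$ is adjacent to all other vertices, and some pair $\{x,y\}$ induces two elements. Since $y$ has another neighbour, three vertices induce four elements, contrary to (G2).

The heavy vertices therefore induce a half-edge, a digon or a longer cycle. Each has at least three neighbours. Using (C) in the last case, we find an element $e'$ with only heavy ends such that $R-e'$ is 2-connected. Its minimum degree is at least three.

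If $R-e'$ is not robust, then $e'$ lies in a three-link cut of $R$ with at least two vertices on each side. If both sides have at least three vertices, one induces a subgraph of deficiency at most $4+3$, contrary to minimality. Otherwise a side has two vertices. By (G2), either both have degree three, or they have degrees three and four and form a digon. Both are light, contrary to the choice of $e'$. ∎

## 7. Outside a dense subgraph

**Lemma 7.1.** *Let $G$ be a model of $M\backslash e$, and let $F\subseteq E-e$ be a rigid set spanning $e$. Then no simple link has both ends outside $V(F)$.*

*Proof.* Put $U=V(F)$ and $A=V(G)-U$. Since $F$ spans $e$, we have $T\subseteq U$. Thus vertices in $A$ have degree at least five.

For nonempty $B\subseteq A$, let $\partial B$ be its set of neighbours outside $B$, and let $Z=\bigcup_{v\in B}D_v$. Then $r(Z)\le|B|+|\partial B|$ and $r(E-Z)\le r-|B|$. By 5-connectivity,
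$$|\partial B|\ge4. \tag{6}$$

Let $f=xy$ be a simple link in $G[A]$. A *pocket* for $xy$ is the vertex set $B$ of a component of $G[A]-x-y$ such that $B$ has at most two neighbours in $U$, and the elements meeting $B$ but neither $x$ nor $y$ form a balanced set. By (6), a pocket is adjacent to $x$, to $y$ and to exactly two vertices of $U$.

*Every such link has a pocket.* By Lemma 2.3 and (6), $G-x-y$ is 2-connected. Put $P=E-(D_x\cup D_y)$. By Lemmas 2.2 and 2.5, $P$ is a hyperplane of $M/f$, and $(M/f)|P=M|P$ is connected and non-graphic.

Apply Lemma 2.4 to $D_x\triangle D_y$ in a model $K$ of $M/f$. Outcome 1 would give a model of $M$ by Lemma 2.2. Outcome 2 would make $P$ graphic. So outcome 3 holds. Since $K[F]$ is connected by Lemma 2.3, one component of $K[P]$ avoids $F$. Let $X$ be its element set. By (F1) and (F4),
$$X\cap\operatorname{cl}(F)=\emptyset,\qquad \sqcap(X,F)=1.$$

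In particular $e\notin X$, and $(X,P-e-X)$ is a 2-separation of $M|(P-e)$ whose second side is non-graphic. Returning to $G$, Lemma 2.5(b) holds with $X$ balanced.

Some circuit in $X\cup F$ meets both $X$ and $F$. Its intersection with $X$ is a nonempty forest, whose leaves lie in $U$ by (F1). Hence some component of $G[X]$ has both terminals in $U$. It is not a single link, since $X$ avoids $\operatorname{cl}(F)$. Any component left after deleting its terminals gives a pocket.

Now choose $xy$ and a pocket $B$ for it with $|B|$ minimum. Let $a,b$ be the neighbours of $B$ in $U$. By (G2), each vertex of $B$ has at most two links to $\{x,y\}$. So it has at least three neighbours in $B\cup\{a,b\}$, and the links to them belong to a graph of girth at least five.

Choose $w\in B$ adjacent to $a$. It has a neighbour $x'\in B$. Since $x'$ is not adjacent to $a$, it has a neighbour $y'\in B-w$. The link $x'y'$ is simple.

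Let $A_1$ be the vertex set of the component of $G[A]$ containing $B$. A component of $G[A_1]-x'-y'$ not containing $x,y$ would lie in $B$ and give a smaller pocket. So $G[A_1]-x'-y'$ is connected, and its vertex set must be the pocket for $x'y'$.

However, this set is adjacent to $a$ through $w$. By (6), $A_1-B$ is adjacent to at least two vertices of $U-\{a,b\}$. The pocket thus has three neighbours in $U$, a contradiction. ∎

In a deletion model, call two vertices $x,y$ a *good pair* if $|C_x\cap C_y|=1$. The ends of a simple link form a good pair unless both lie in $T$. Two nonadjacent vertices of $T$ also form a good pair. Call three distinct vertices a *chain* if they can be ordered $x,y,z$ so that $C_y$ meets both $C_x$ and $C_z$.

**Proposition 7.2.** *In a deletion model, the vertices outside a dense subgraph include neither a good pair nor a chain.*

*Proof.* Take $F,e'$ in the dense subgraph as in Lemma 6.4. For each vertex $v$ outside it, $G-v$ is connected and unbalanced. Hence $C_v$ is a cocircuit of $M$ avoiding $F$, and so is a cocircuit of $L=M/\operatorname{cl}(F)$. These cocircuits are distinct.

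Let $G'$ be a model of $M\backslash e'$, with stars $D'_v$, and let $A$ be its set of vertices not meeting $F$. By Lemma 7.1 and (G2), each component of $G'[A]$ has one vertex or is a digon.

The elements meeting a component with vertex set $B$ have rank at most $|B|$ in $L$. These sets partition $E(L)$, and $r(L)=|A|$, so they give a direct-sum decomposition of $L$.

A digon on $p,q$ gives a summand of rank two. It consists of the two digon elements and the parallel classes $D'_p-D'_q$ and $D'_q-D'_p$, each of size at least three. Its cocircuits are the complements of its parallel classes. Thus two distinct intersecting cocircuits of $L$ share at least two elements and together cover their summand.

This excludes good pairs. For a chain $x,y,z$, it gives $C_z\subseteq C_x\cup C_y$. But $z$ has a neighbour other than $x,y$, by (G3). ∎

**Corollary 7.3.** *If $x,y$ is a good pair in a deletion model $G$ and $r\ge13$, then $\operatorname{def}(G-x-y)\ge11$.*

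*Proof.* Suppose $R=G-x-y$ has deficiency at most ten. If $R$ is not robust, Lemma 6.1 gives a dense subgraph of $R$, contrary to Proposition 7.2. Thus $E(R)$ is rigid of rank $r-2$, by Lemmas 6.2 and 6.3.

Let $C_x\cap C_y=\{f\}$. As $f\notin\operatorname{cl}(E(R))$, the set $E(R)$ remains rigid in $M/f$. There it spans the hyperplane $E-(C_x\cup C_y)$. By Lemma 2.3, it misses a vertex in any model of $M/f$. The star of that vertex must be $C_x\triangle C_y$. Lemma 2.2 now gives a model of $M$, a contradiction. ∎

## 8. Proof of Theorem 1

By Lemma 5.1, choose a deletion model $G$ whose set $J$ of degree-four vertices has size $j\le4$. Lemmas 4.1 and 5.2 give $r\ge13$. Recall that a subgraph with at least nine vertices and deficiency at most nine is dense.

Two nonadjacent vertices of $J$ would form a good pair whose deletion leaves deficiency at most $(j-2)+8\le10$. By Corollary 7.3, the vertices of $J$ are therefore pairwise adjacent. Hence
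$$\operatorname{def}(G-J)\le j(5-j)\le6,$$
and Proposition 7.2 gives $j\le2$.

If $j=2$, then $\operatorname{def}(G-J)=0$. Otherwise a vertex of degree at most four in $G-J$ would form a chain with $J$, and deleting it would leave deficiency at most nine.

So $G$ has an induced subgraph with at least six vertices and deficiency at most one. Choose a minimal such subgraph $R$. By Lemma 5.2, it has at least thirteen vertices. Deleting one, two or three vertices from $R$ therefore leaves deficiency at least two.

It follows that if all vertices of $R$ other than $v$ have degree at least five, then $v$ has a neighbour of degree exactly five. Here we use that $v$ lies in at most one digon. Let $x$ be the vertex of degree four in $R$ if there is one, and otherwise a vertex of degree five. Choose a neighbour $y$ of $x$ of degree five, and put $R_1=R-x-y$. Then
$$2\le\operatorname{def}(R_1)\le8.$$

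Each vertex $z$ of degree $d\le4$ in $R_1$ forms a chain with $x,y$. By Proposition 7.2,
$$10\le\operatorname{def}(R_1-z)\le\operatorname{def}(R_1)+2d-5.$$
Thus $d=4$ and $\operatorname{def}(R_1)\ge7$, so there are at least seven such vertices. In particular $xy$ is simple, since a digon would leave at most six links from $\{x,y\}$ to $R_1$.

At most four of these vertices are adjacent to $x$, and at most one is joined to $y$ by a digon. We can therefore choose one, $z$, that is not adjacent to $x$ and is joined to $y$ by a simple link. It has degree five in $R$, and $\operatorname{def}(R-y-z)\le9$.

Both $R-x-y$ and $R-y-z$ are dense. By Proposition 7.2, neither $x,y$ nor $y,z$ is a good pair. Hence $x,y,z\in T$, and so $x,z$ is a good pair. The same proposition gives
$$10\le\operatorname{def}(R-x-z)\le d_R(x)+5.$$
Thus $d_R(x)=5$ and $\operatorname{def}(R)=0$.

No vertex outside $R$ lies in $T$ or is adjacent to $x$ or $z$, since it would form a chain with $x,y$ or with $y,z$. Consequently $G$ has minimum degree at least five, and $x,z$ have degree five in $G$. Therefore $\operatorname{def}(G-x-z)\le10$, contrary to Corollary 7.3. This proves Theorem 1. ∎

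## 9. Proof of Theorem 2

For $i\in\mathbb Z_8$, put
$$B_i=\{i,i+1,i+2,i+4\}.$$
Any two of these sets meet in one or two elements, and so do their complements. Let $S$ be the rank-four sparse paving matroid on $\mathbb Z_8$ whose circuit-hyperplanes are these complements. The $B_i$ are its cocircuits of size four, and all other cocircuits have size five.

Every three-element set is independent, every five-element set spans, and no two circuit-hyperplanes are complementary. Hence $S$ is 4-connected.

Suppose $S$ has a model. Its four stars each have at least four elements, and their sizes sum to at most sixteen. So they are sets $B_i$ covering every element exactly twice.

The incidence matrix of $B_0,\dots,B_7$ is circulant. Its eigenvalues are $1+\zeta+\zeta^2+\zeta^4$, where $\zeta^8=1$. This expression equals $4$, $2$, $1+\zeta$ or $\zeta(1+\zeta)$ when $\zeta$ has order $1$, $2$, $4$ or $8$, respectively. So the matrix is invertible. The only weighting of the $B_i$ covering every element twice thus gives each set weight $1/2$, a contradiction. By Lemma 2.1, $S$ is not quasi-graphic.

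On the other hand, the sets $B_i-\{0\}$ for $i=0,4,6,7$, namely
$$\{1,2,4\},\quad\{4,5,6\},\quad\{2,6,7\},\quad\{1,3,7\},$$
form a model of $S\backslash0$. The sets $B_1,B_2,B_5$, namely
$$\{1,2,3,5\},\quad\{2,3,4,6\},\quad\{1,5,6,7\},$$
form a model of $S/0$. Both minors are 3-connected, so both are quasi-graphic. Translations of $\mathbb Z_8$ are automorphisms of $S$, so every single-element deletion and contraction is quasi-graphic. Thus $S$ is an excluded minor. ∎
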